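\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\PP}{{\mathbb P}^1}
\newcommand{\Sing}{{\mathcal S}}
\newcommand{\Crit}{{\mathcal C}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator*{\res}{res}

\begin{document}

\thispagestyle{empty}

\begin{center}
{\Large\bf A short proof of the global residue formula\\[1mm] for intersection numbers of twisted cocycles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

\begin{abstract}\noindent
Twisted cocycles carry a bilinear pairing, the intersection number, which is used to decompose Feynman integrals.
Weinzierl showed that, when one variable is left and all poles are simple, this pairing is a global residue
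at the zeros of the determinant of the connection matrix.
His proof starts from a localisation at the singular points, expands the local solutions there and then moves the contour.
This note gives a direct proof.
The integrand which defines the pairing has an explicit primitive, singular only at the zeros of the determinant,
and the formula is Stokes' theorem for this primitive.
The same primitive works for connection matrices with non-invertible residues, which the earlier proof does not cover.
\end{abstract}

\newpage

% -----------------------------------------------------------------------------
\section{Introduction}
\label{sect:intro}

The decomposition of a Feynman integral into master integrals can be carried out by projection \cite{MM},
using the intersection pairing of twisted cohomology \cite{CM,Matsumoto}.
This pairing is usually evaluated one variable after the other \cite{Thesis,F19,F20}.
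In the last variable $z$ one is left with a connection matrix $\Omega$, a row vector $f_L$ and a column vector $f_R$, all rational in $z$.
The poles of $\Omega\,dz$ are called singular points and the zeros of $\det\Omega$ critical points.
The main result of Weinzierl's paper \cite[Theorem~7]{W} says that in the case of simple poles
\begin{equation}
\label{intro}
 \langle \varphi_L | \varphi_R \rangle \;=\; -\sum_{c\;\mathrm{critical}} \; \res_{z=c} \left( f_L\, \Omega^{-1} f_R\, dz \right).
\end{equation}
The sum can be computed without finding the roots of any polynomial.

The proof in ref.~\cite{W} has three stages:
\begin{enumerate}
\item The intersection number is written as a sum of residues at the singular points.
This formula is quoted from refs.~\cite{Thesis,F19}.
To derive it, one glues local solutions of a differential equation with cut-off functions and applies Stokes' theorem on annuli.
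\item The local solutions are expanded in Laurent series. They are then replaced by the rational vector $f_L\Omega^{-1}$, which has the same constant terms.
\item The contour is moved from the singular points to the critical points.
\end{enumerate}
The singular points do not occur in eq.~(\ref{intro}), and I show that the detour through them can be omitted.
Let $f_L\,dz-\nabla\xi$ be any representative with compact support. Then
\begin{equation}
\label{intro_eta}
 \eta \;=\; \left( f_L\Omega^{-1} - \xi \right) f_R\, dz
\end{equation}
is a primitive of the integrand defining the pairing, and $\eta$ is regular at the singular points.
A single application of Stokes' theorem therefore replaces all three stages.
No localisation formula is quoted and no coefficient of a local solution is computed.
The only local input is a regularity statement, which stage~2 also uses and which is proved below in a few lines.

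Several ingredients come from earlier work.
The vector $f_L\Omega^{-1}$ is taken from ref.~\cite{W}.
In the scalar case it appears in the paper of Mizera and Pokraka \cite[section~2.2]{MP}, who likewise go through the singular points.
The use of Stokes' theorem on a compactly supported representative is standard \cite{Matsumoto,Mizera}.
Localising an integral by a primitive which exists away from a zero locus is the method of Bott's residue theorem \cite{Bott}.
For a scalar twist in several variables, the critical point formula was obtained by Mizera from a saddle point expansion \cite{Mizera}.
Matsubara-Heo proved it in greater generality, together with a formula at the singular locus for logarithmic connections of any rank \cite{MH}.
Later work treats higher poles by polynomial division \cite{FP,B24} or by higher residue pairings \cite{BCP}.
What is added here is the primitive~(\ref{intro_eta}) and the cancellation which makes it regular.

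Section~\ref{sect:notation} fixes the notation and the assumptions.
The proof of the theorem is contained in section~\ref{sect:proof} and does not depend on the later sections.
Section~\ref{sect:degenerate} extends the theorem to non-invertible residues, section~\ref{sect:example} works out an example,
and section~\ref{sect:conclusions} concludes.
Ref.~\cite{W} takes the validity of the recursion as an assumption.
Appendix~\ref{sect:recursion} shows that it follows from the other assumptions.

% -----------------------------------------------------------------------------
\section{Notation and assumptions}
\label{sect:notation}

Let $p_1,\dots,p_m$ be polynomials in $z_1,\dots,z_n$, with all external parameters set to complex values. We put
\begin{equation}
 X = {\mathbb C}^n \setminus \{p_1\cdots p_m=0\},
 \qquad
 \omega = \sum_{i=1}^m \gamma_i\, d\ln p_i = \sum_{j=1}^n \omega_j\, dz_j,
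\end{equation}
and write $H^n_{\pm\omega}$ for the $n$-th cohomology of $d\pm\omega\wedge$ on $X$.
Smooth and rational forms give the same groups \cite{Deligne}.
For rational $n$-forms $\varphi_L$, $\varphi_R$ without poles on $X$, the intersection number is
\begin{equation}
\label{def_intersection}
 \langle \varphi_L | \varphi_R \rangle \;=\; \frac{1}{(2\pi i)^n} \int_X \iota_\omega(\varphi_L) \wedge \varphi_R,
\end{equation}
where $\iota_\omega(\varphi_L)$ is a compactly supported form in the class of $\varphi_L$ in $H^n_\omega$.

We single out $z=z_n$ and write $\varphi_L=dz\wedge\phi_L$ and $\varphi_R=\phi_R\wedge dz$.
Let $e_1,\dots,e_\nu$ be rational $(n-1)$-forms which give a basis of the $(n-1)$-th twisted cohomology of a generic fibre $z=\mathrm{const}$,
and let $d_1,\dots,d_\nu$ be the dual basis.
Intersection numbers in the fibre define the rational functions
\begin{equation}
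 f_{L,j} = \langle \phi_L | d_j \rangle,
 \qquad
 f_{R,j} = \langle e_j | \phi_R \rangle,
 \qquad
 \Omega_{ij} = \langle (\partial_z+\omega_n) e_i | d_j \rangle .
\end{equation}
In ref.~\cite{W} they are called $\hat\varphi_{L,j}$, $\hat\varphi_{R,j}$ and $\Omega^{({\bf n})}_{ij}$.
We regard $f_L$ as a row and $f_R$ as a column. The covariant derivatives of rows and of columns are
\begin{equation}
 \nabla\psi = d\psi + \psi\,\Omega\,dz,
 \qquad
 \nabla^\vee\psi = d\psi - \Omega\,\psi\,dz .
\end{equation}
Let $\Sing\subset\PP$ be the set of poles of $\Omega\,dz$ and let $B=\PP\setminus\Sing$.
We write $\det\Omega=P/Q$ with coprime polynomials $P$ and $Q$, and denote the set of zeros of $P$ by $\Crit$.
The global residue of a rational function $g$ is
\begin{equation}
 \mathrm{res}_{\langle P\rangle}(g) \;=\; \sum_{c\in\Crit} \res_{z=c} \frac{g\,dz}{P}.
\end{equation}
We work under the following assumptions:
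\begin{enumerate}
\item[(A)] The exponents are generic. We use this only in the form needed to define the pairings above:
on $X$ and on a generic fibre, the middle cohomology with compact support maps isomorphically to the ordinary one.
\item[(B)] The forms $\Omega\,dz$, $f_L\,dz$ and $f_R\,dz$ have at most simple poles on $\PP$.
\item[(C)] On every small punctured disc around a singular point, $\nabla\psi=f_L\,dz$ has exactly one holomorphic solution.
\item[(D)] The polynomial $P$ has $\dim H^n_\omega$ zeros.
\item[(E)] The recursion is valid. This means that $\varphi_L\mapsto f_L\,dz$ and $\varphi_R\mapsto f_R\,dz$
identify $H^n_{\pm\omega}$ with $H^1(B,\nabla)$ and $H^1(B,\nabla^\vee)$ and preserve the pairing:
\begin{equation}
\label{recursion}
 \langle \varphi_L | \varphi_R \rangle \;=\; \frac{1}{2\pi i}\int_B \left( f_L\,dz-\nabla\xi \right)\wedge f_R\,dz .
\end{equation}
Here $\xi$ is a smooth row vector on $B$ such that $f_L\,dz-\nabla\xi$ vanishes near $\Sing$.
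\end{enumerate}
Items (A), (C) and (D) are taken from the standing assumptions (1), (3) and (5) of ref.~\cite{W}, and (B) is the hypothesis of its Theorem~7.
Item (E) spells out the assumption of a non-singular fibration made in its section~2.
The right-hand side of eq.~(\ref{recursion}) is simply the definition~(\ref{def_intersection}) applied to vector-valued one-forms.
No generality is lost by this formulation, since (E) is a consequence of (A)--(D) by appendix~\ref{sect:recursion}.

At a singular point $s$ we use the coordinate $t=z-s$, or $t=1/z$ if $s=\infty$. By (B),
\begin{equation}
 \Omega\,dz = A(t)\,\frac{dt}{t},
 \qquad
 f_L\,dz = L(t)\,\frac{dt}{t},
 \qquad
 f_R\,dz = R(t)\,\frac{dt}{t},
\end{equation}
with $A$, $L$ and $R$ holomorphic at $t=0$.

% -----------------------------------------------------------------------------
\section{The intersection number from a single primitive}
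\label{sect:proof}

We first record what assumption (C) says about a singular point.
This is a classical fact on Fuchsian systems, used without proof in ref.~\cite{W}.

\begin{lemma}
\label{lemma_regular}
At every singular point $A(0)$ is invertible, and both the local solution $\psi$ and the vector $\Omega^{-1}f_R$ are holomorphic.
\end{lemma}
\begin{proof}
The equation for $\psi$ is $T\psi=L$, where $T\psi=t\,\partial_t\psi+\psi A$.
For small $r$, consider the Banach space of rows $g=\sum_{k\ge0} g_kt^k$ with $\sum|g_k|r^k<\infty$.
The operator $K:t^k\mapsto t^k/(k+1)$ on this space is compact and injective, and
\begin{equation}
 TKg \;=\; g+(Kg)(A-1).
\end{equation}
By (C) the operator $TK$ is injective, so by the Fredholm alternative it is surjective.
Solving $TKg=L$ shows that $\psi=Kg$ is holomorphic at $t=0$.
Moreover $(TKg)(0)=g(0)A(0)$ takes every value.
Hence $A(0)$ is invertible and $\Omega^{-1}f_R=A^{-1}R$ is holomorphic.
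\end{proof}

Thus $\det(\Omega\,dz)=\det\Omega\;(dz)^\nu$ has a pole of order $\nu$ at each singular point, and $\Crit$ is disjoint from $\Sing$.
Furthermore, $\Omega\,dz$ is invertible on $B\setminus\Crit$.
This needs a comment only if $\infty\in B$.
The determinant has $\nu(|\Sing|-2)$ zeros on $\PP$.
By (D), (E) and the Euler characteristic of $B$ we have $\deg P\ge\dim H^1(B,\nabla)\ge\nu(|\Sing|-2)$, so none of them lies at infinity.

\begin{theorem}[{Weinzierl \cite[Theorem~7]{W}}]
\label{theorem_main}
Under the assumptions of section~\ref{sect:notation},
\begin{equation}
\label{main}
 \langle \varphi_L | \varphi_R \rangle \;=\; -\,\mathrm{res}_{\langle P\rangle}\big( Q\, f_L\,(\adj\Omega)\, f_R \big).
\end{equation}
\end{theorem}
\begin{proof}
Take $\xi$ as in eq.~(\ref{recursion}) and set
\begin{equation}
 \eta \;=\; \left( f_L\Omega^{-1}-\xi \right) f_R\,dz .
\end{equation}
On $B\setminus\Crit$ the first term is a holomorphic one-form and hence closed. Therefore
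\begin{equation}
 d\eta \;=\; -\,d\xi\wedge f_R\,dz \;=\; \left( f_L\,dz-\nabla\xi \right)\wedge f_R\,dz .
\end{equation}
Near a singular point we have $\nabla\xi=f_L\,dz$, that is $\partial_{\bar z}\xi=0$ and $f_L=\partial_z\xi+\xi\Omega$.
So $\xi$ is the local solution, the undifferentiated terms in $\eta$ cancel, and
\begin{equation}
\label{cancellation}
 \eta \;=\; d\xi\;\Omega^{-1}f_R .
\end{equation}
This is holomorphic at the singular point by lemma~\ref{lemma_regular}.
Hence $\eta$ is smooth on all of $\PP\setminus\Crit$.
We apply Stokes' theorem to the sphere with discs of radius $\varepsilon$ around the critical points removed.
As $\xi f_R$ is bounded on these discs,
\begin{equation}
 \langle \varphi_L | \varphi_R \rangle
 \;=\; -\lim_{\varepsilon\to0}\sum_{c\in\Crit}\frac{1}{2\pi i}\oint_{|z-c|=\varepsilon}\eta
 \;=\; -\sum_{c\in\Crit}\res_{z=c}\left( f_L\Omega^{-1}f_R\,dz \right).
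\end{equation}
With $\Omega^{-1}=(Q/P)\adj\Omega$ this is eq.~(\ref{main}).
\end{proof}

% -----------------------------------------------------------------------------
\section{Non-invertible residues}
\label{sect:degenerate}

The proof in ref.~\cite{W} rests on the value $\psi(0)=L(0)A(0)^{-1}$, so it needs invertible residues.
This condition fails in quite ordinary situations.
For instance, the $3\times3$ matrix in section~10.2 of ref.~\cite{W} has six singular points at which its determinant has only a simple pole.
Eq.~(\ref{cancellation}) does not involve $\psi(0)$, and this allows us to replace (C) by
\begin{enumerate}
\item[(C$'$)] No residue $A(0)$ has a non-zero integer as an eigenvalue.
\end{enumerate}
Let $k_s$ be the rank of the residue of $\Omega\,dz$ at a point $s$.
Let $m_s$ be the dimension of the space of solutions of $\nabla y=0$ on a small punctured disc around $s$.

\begin{lemma}
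\label{lemma_degenerate}
Assume {\rm(B)} and let $s\in\Sing$. Every minor of $A(t)/t$ has a pole of order at most $k_s$.
If {\rm(C$'$)} holds as well, then $m_s\le\nu-k_s$, and every solution of $\nabla\psi=f_L\,dz$ or $\nabla^\vee\psi=f_R\,dz$
on a punctured disc around $s$ is holomorphic at $s$.
\end{lemma}
\begin{proof}
The matrix $A(t)/t$ is $A(0)/t$ plus a holomorphic matrix, so the first claim follows from the multilinearity of determinants.
A solution of any of the three differential equations obeys $|\partial_t\psi|\le M(1+|\psi|)/|t|$ for some constant $M$.
Integrating along rays gives $\psi=O(|t|^{-M})$, so $\psi$ is meromorphic.
A leading term of order $k<0$ would make $k$ or $-k$ an eigenvalue of $A(0)$, which is excluded.
For a non-zero solution of $\nabla y=0$ the orders $k>0$ are excluded in the same way.
Hence $y\mapsto y(0)$ is injective, and its image satisfies $y(0)A(0)=0$.
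\end{proof}

\begin{theorem}
\label{theorem_degenerate}
Eq.~(\ref{main}) holds under the assumptions {\rm(A)}, {\rm(B)}, {\rm(C$'$)} and {\rm(D)}.
\end{theorem}
\begin{proof}
We use proposition~\ref{prop_recursion} of the appendix.
By its part (i), $\Crit$ is disjoint from $\Sing$, the matrix $\Omega\,dz$ is invertible on $B\setminus\Crit$,
and $\det(A/t)$ has a pole of order exactly $k_s$ at $s\in\Sing$.
By Cramer's rule and lemma~\ref{lemma_degenerate}, $(A/t)^{-1}$ is then holomorphic at $s$.
Part (ii) provides eq.~(\ref{recursion}) and a solution of $\nabla^\vee\psi_R=f_R\,dz$ near $s$.
By lemma~\ref{lemma_degenerate}, $\xi$ and $\psi_R$ are holomorphic at $s$, and so is
\begin{equation}
 \Omega^{-1}f_R \;=\; (A/t)^{-1}\,\partial_t\psi_R-\psi_R .
\end{equation}
Thus the form~(\ref{cancellation}) is again holomorphic, and the proof of theorem~\ref{theorem_main} applies.
\end{proof}

% -----------------------------------------------------------------------------
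\section{An example}
\label{sect:example}

We take $(z_1,z_2)=(x,z)$ and
\begin{equation}
 \omega \;=\; d\ln\left( x^\alpha (x-1)^\beta (x-z)^\gamma z^\delta \right)
\end{equation}
with generic exponents. The four lines bound one triangle, and $\dim H^2_\omega=1$.
We abbreviate $\sigma=\alpha+\gamma+\delta$ and $\kappa=\sigma(\beta+\gamma)-\alpha\beta$.
In the basis $e_1=dx/x$, $e_2=dx/(x-1)$ we find
\begin{equation}
 \Omega = \frac{1}{z}\begin{pmatrix}\sigma&\beta\\0&\delta\end{pmatrix}
 +\frac{1}{z-1}\begin{pmatrix}0&0\\ \alpha&\beta+\gamma\end{pmatrix},
 \qquad
 \frac{P}{Q}=\frac{(\kappa+\sigma\delta)z-\sigma\delta}{z^2(z-1)} .
\end{equation}
The residues at $0$, $1$ and $\infty$ have the eigenvalues $\{\sigma,\delta\}$, $\{0,\beta+\gamma\}$ and $\{-\gamma-\delta,-\sigma-\beta\}$.
Thus (C) fails at $z=1$, while (C$'$) and (D) hold.
For $\phi_L=\phi_R=dx/[z(1-x)(x-z)]$ the coefficients are
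\begin{equation}
 f_L=\frac{(\alpha,\;\beta+\gamma)}{\gamma\,z(z-1)},
 \qquad
 f_R=\frac{(0,\;1)^T}{\beta\,z(z-1)} .
\end{equation}
The vector $\Omega^{-1}f_R=(-\beta,\sigma)^T/(\beta P)$ is indeed regular at all three singular points.
Theorem~\ref{theorem_degenerate} gives
\begin{equation}
 \langle \varphi_L | \varphi_R \rangle
 = -\,\mathrm{res}_{\langle P\rangle}\left(\frac{\kappa}{\beta\gamma\,z(z-1)}\right)
 = \frac{\kappa+\sigma\delta}{\beta\gamma\delta\sigma}
 = \left(\frac1\gamma+\frac1\delta\right)\left(\frac1\beta+\frac1\sigma\right).
\end{equation}
As a check, we blow up the origin.
The triangle becomes a quadrilateral whose sides carry the exponents $\delta,\beta,\gamma,\sigma$ in this order.
The sum over its four vertices, as prescribed in refs.~\cite{Matsumoto,MH}, gives the same value.

% -----------------------------------------------------------------------------
\section{Conclusions}
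\label{sect:conclusions}

I have derived the global residue formula of ref.~\cite{W} by applying Stokes' theorem once, to an explicit primitive.
The singular points contribute nothing because of the cancellation in eq.~(\ref{cancellation}).
Since the values of the local solutions are never needed, the argument also covers connection matrices with non-invertible residues.

% -----------------------------------------------------------------------------
\begin{appendix}

\section{The validity of the recursion}
\label{sect:recursion}

Here we show that assumption (E) can be dropped, and we supply the global input for theorem~\ref{theorem_degenerate}.

\begin{proposition}
\label{prop_recursion}
Assume {\rm(A)}, {\rm(B)}, {\rm(D)} and either {\rm(C)} or {\rm(C$'$)}.
\begin{enumerate}
\item[\rm(i)] $\det(\Omega\,dz)$ has a pole of order exactly $k_s$ at each $s\in\Sing$, and no zero at infinity.
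\item[\rm(ii)] $f_L\,dz$ and $f_R\,dz$ are holomorphic on $B$.
Near each singular point they are exact for $\nabla$ and $\nabla^\vee$, respectively, and eq.~(\ref{recursion}) holds.
\item[\rm(iii)] In the case {\rm(C)}, assumption {\rm(E)} holds.
\end{enumerate}
\end{proposition}
\begin{proof}
We begin with standard facts on fibrations.
By resolution of singularities and Ehresmann's theorem, there is a finite set $\Sing'\supset\Sing\cup\{\infty\}$
such that the part $X'$ of $X$ over $B'=\PP\setminus\Sing'$ is a smooth fibre bundle (compare \cite{Verdier}).
We enlarge $\Sing'$ so that over $B'$ the coefficients are regular, the $e_j$ form a basis and every fibre satisfies (A).

Filtering forms by their degree in $dz$ and $d\bar z$ gives the Leray spectral sequences \cite{Leray,KO}.
They converge to the twisted cohomology of $X'$ without and with compact support,
and their second pages are $H^p(B',H^q(\mathrm{fibre}))$ and $H^p_c(B',H^q_c(\mathrm{fibre}))$.
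For $q=n-1$ both coefficient bundles have the frame $e_j$ and the connection $\nabla$.
The fibres are affine, so $H^q(\mathrm{fibre})=0$ for $q\ge n$ and, by duality, $H^q_c(\mathrm{fibre})=0$ for $q\le n-2$ \cite{AF}.
On the open surface $B'$ the groups $H^2$ and $H^0_c$ vanish.
In total degree $n$ only $(p,q)=(1,n-1)$ remains, and we obtain isomorphisms
\begin{equation}
\label{leray}
 H^n(X')\cong H^1(B',\nabla),
 \qquad
 H^n_c(X')\cong H^1_c(B',\nabla),
\end{equation}
which commute with forgetting the support.
Explicitly, every class has a representative $\chi=dz\wedge\chi_1+d\bar z\wedge\chi_2$.
It is sent to $g=g_1dz+g_2d\bar z$, where the row $g_k$ lists the coordinates of the class of $\chi_k$ in the fibre.
In particular $\varphi_L$ is sent to $f_L\,dz$.
If $\chi$ has compact support, Fubini's theorem and the definition of $f_R$ give
\begin{equation}
\label{fubini}
 \frac{1}{(2\pi i)^n}\int_{X'}\chi\wedge\varphi_R \;=\; \frac{1}{2\pi i}\int_{B'} g\wedge f_R\,dz .
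\end{equation}

Next we count dimensions.
Let $\rho:H^n_\omega\to H^1(B',\nabla)$ be the restriction to $X'$.
Let $W\subset H^1(B',\nabla)$ consist of the classes which are exact near every point of $\Sing'$.
These classes have compactly supported representatives, so $W\subset\operatorname{im}\rho$ by eq.~(\ref{leray}) and extension by zero.
The Euler characteristic shows that $\dim H^1(B',\nabla)\ge\nu(|\Sing'|-2)$, and that $H^1$ of a punctured disc around $s$ has dimension $m_s$.
We always have $m_s\le\nu-k_s$.
This is trivial for $s\notin\Sing$, and for $s\in\Sing$ it follows from $m_s=0$ in the case (C) and from lemma~\ref{lemma_degenerate} in the case (C$'$).
Hence
\begin{equation}
 \dim W \;\ge\; \nu(|\Sing'|-2)-\sum_{s\in\Sing'} m_s \;\ge\; \sum_{s\in\Sing} k_s-2\nu .
\end{equation}
Let $N$ be the number of zeros of $\det(\Omega\,dz)$ on $\PP$, counted with multiplicity.
There are $N+2\nu$ poles, and the pole at $s$ has order at most $k_s$. Starting from (D) we get
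\begin{equation}
 \dim H^n_\omega \le \deg P \le N \le \sum_{s\in\Sing} k_s-2\nu \le \dim W \le \dim\operatorname{im}\rho \le \dim H^n_\omega .
\end{equation}
Equality holds throughout. This proves (i) and shows that $\rho$ is an isomorphism onto $W$.

It follows that $f_L\,dz-\nabla\xi$ has compact support in $B'$ for some smooth $\xi$.
The corresponding compactly supported form $\chi$ has the same image under $\rho$ as $\varphi_L$, so it may serve as $\iota_\omega(\varphi_L)$.
The right-hand side of eq.~(\ref{fubini}) depends only on the class of $g$ in $H^1_c(B',\nabla)$, and we obtain eq.~(\ref{recursion}) with $B'$ in place of $B$.

Near a point of $\Sing'\setminus\Sing$, choose an invertible holomorphic matrix $Y$ with $dY=\Omega Y dz$.
The form $f_LY\,dz=d(\xi Y)$ has at most a simple pole and no residue.
Hence $f_L\,dz$ and $\xi$ extend holomorphically to this point.
The same reasoning applies to $-\omega$, $\nabla^\vee$ and $f_R$, since $\dim H^n_\omega$, $k_s$ and $m_s$ do not change under duality.
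Another choice of $\xi$ on $B$ changes the integral by residues of $y f_R\,dz=d(y\psi_R)$, where $\nabla y=0$ and $\nabla^\vee\psi_R=f_R\,dz$, and these vanish.
This proves (ii).

In the case (C) we have $m_s=0$ on $\Sing$, so $W$ consists of all classes which are exact near $\Sing'\setminus\Sing$.
By the Mayer--Vietoris sequence $W=H^1(B,\nabla)$, and likewise for the dual connection. This proves (iii).
\end{proof}

\end{appendix}

% -----------------------------------------------------------------------------
\end{document}
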